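\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\cs}{\chi^{s}}
\newcommand{\css}{\chi^{ss}}
\newcommand{\hn}{\widehat{\nu}}

\begin{document}

\title[A short proof of the Ledrappier-Young formula]{A short proof of the Ledrappier-Young formula for planar self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any proved that a planar self-affine measure with strong separation and dominated splitting is exact dimensional and satisfies the Ledrappier-Young formula. We give a short proof, which derives the theorem from two elementary first moment estimates and Birkhoff's ergodic theorem. It needs no covering theorem, differentiation theorem or maximal inequality for the measures involved, and it uses neither their slices nor Maker's theorem. Dominated splitting enters only through the fact that the two Lyapunov exponents are different.
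\end{abstract}

\maketitle

\section{Introduction}

Consider an iterated function system (IFS) $\Phi=\{f_i(x)=A_ix+t_i\}_{i=1}^N$ on $\R^2$ whose linear parts $\mathcal{A}=\{A_1,\dots,A_N\}$ are invertible and have norm less than $1$. Its \emph{attractor} $\Lambda$ is the non-empty compact set determined by $\Lambda=\bigcup_if_i(\Lambda)$. Each probability vector $(p_1,\dots,p_N)$ determines a \emph{self-affine measure}, the probability measure $\mu$ on $\Lambda$ with
\[
\mu=\sum_{i=1}^Np_i\,\mu\circ f_i^{-1}.
\]

We write $B_r(x)$ for a closed ball. A probability measure $\rho$ on a Euclidean space is \emph{exact dimensional} if its \emph{local dimension}
\[
d_\rho(x)=\lim_{r\to0+}\frac{\log\rho(B_r(x))}{\log r}
\]
exists and takes the same value at $\rho$-almost every $x$. This value is then the Hausdorff dimension $\dim_H\rho$, see \cite[Chapter~10]{Fal}.

Ledrappier and Young \cite{LY} expressed the entropy of an invariant measure of a diffeomorphism through Lyapunov exponents and partial dimensions. Their method was adapted to certain graphs by Ledrappier \cite{L}, and to conformal and diagonal systems by Feng and Hu \cite{FH}. B\'ar\'any \cite[Theorem~2.7]{B} obtained exact dimensionality and a formula of this type for planar self-affine measures, assuming strong separation and dominated splitting. Both assumptions were removed by B\'ar\'any and K\"aenm\"aki \cite{BK}. Feng \cite{Fe} then treated ergodic measures for affine systems in any dimension, and Brown and Rodriguez Hertz \cite{BRH} recently treated non-linear systems. All these works build on the method of \cite{LY}.

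The proof in \cite{B} has three stages. First the slices of $\mu$ along the strong stable directions are shown to be exact dimensional. Then the same is done for the projections of $\mu$ along these directions. This stage rests on differentiation of measures, a maximal inequality obtained from the Besicovitch covering theorem, and Maker's ergodic theorem \cite{M}. Finally, two density point arguments show that the two dimensions add up. Falconer and Kempton \cite[Lemma~4.2]{FK} found that, under strong separation, the measure of a ball can be compared directly with the projected measure of an interval. They applied this to positive matrices, assuming that the projections are absolutely continuous. The shortest route to B\'ar\'any's theorem that we can assemble from the literature combines their comparison with the second stage above, and so retains all the analytic machinery of that stage. Besicovitch's and Maker's theorems are also used in Mukherjee's recent treatment of systems with a single exponent \cite{Mu}.

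Our aim is to prove B\'ar\'any's theorem without this machinery. We replace it by two inequalities, Lemmas~\ref{lexact} and~\ref{llip}, each of which is proved by summing over the words of a given length. The only approximation involved is that of an integrable function by Lipschitz functions.

The model for this argument is the sandwich proof of the Shannon-McMillan-Breiman theorem by Algoet and Cover \cite{AC}, with Lipschitz approximations in the place of their Markov approximations. The geometry is not new: we use the approximate squares of Bedford \cite{Be} and McMullen \cite{Mc} in the form given to them in \cite{FK}. The contribution of this paper is the proof of Proposition~\ref{pmain}, which we have not found in the literature. Apart from basic measure theory, we quote only Birkhoff's ergodic theorem and Oseledets' theorem, and the latter serves to define the objects in the statement.

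\section{Preliminaries and Results}

Put $\mathcal{S}=\{1,\dots,N\}$ and $\Sigma^+=\mathcal{S}^{\{0,1,\dots\}}$, and let $\sigma$ be the left shift. For a word $w=(w_0,\dots,w_{n-1})$ of length $|w|=n$ we write
\[
f_w=f_{w_0}\circ\cdots\circ f_{w_{n-1}},\qquad A_w=A_{w_0}\cdots A_{w_{n-1}},\qquad p_w=p_{w_0}\cdots p_{w_{n-1}}.
\]
Let $\nu$ be the Bernoulli measure on $\Sigma^+$ with weights $p_i$, and let $h_\nu=-\sum_ip_i\log p_i$ be its entropy. Then $\mu$ is the image of $\nu$ under the map $\pi_+(\ii)=\lim_nf_{i_0}\circ\cdots\circ f_{i_n}(0)$. Symbols of weight zero can be discarded, so we assume that every $p_i$ is positive. The singular values of a matrix $A$ are denoted by $\alpha_1(A)\geq\alpha_2(A)$.

\begin{definition}
The IFS $\Phi$ satisfies the \emph{strong separation condition} if the sets $f_1(\Lambda),\dots,f_N(\Lambda)$ are pairwise disjoint. The family $\mathcal{A}$ satisfies the \emph{dominated splitting condition} if $\alpha_1(A_w)/\alpha_2(A_w)\geq c\,e^{c'|w|}$ for some $c,c'>0$ and all words $w$.
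\end{definition}

The formulation of strong separation in \cite{B}, by means of an open set, implies this one. For $\ii\in\Sigma^+$ let $A^{(n)}(\ii)=A_{i_{n-1}}\cdots A_{i_0}$.

\begin{theorem}[Oseledets \cite{O}, see {\cite[Theorem~3.4.1]{A}}]\label{tos}
There are constants $0<\cs\leq\css$, the \emph{Lyapunov exponents}, such that for $\nu$-a.e.\ $\ii$
\begin{equation}\label{elyap}
\tfrac1n\log\alpha_1(A^{(n)}(\ii))\to-\cs\quad\text{and}\quad\tfrac1n\log\alpha_2(A^{(n)}(\ii))\to-\css.
\end{equation}
If $\cs<\css$, then on a Borel set $\Sigma_0=\sigma^{-1}\Sigma_0$ of full measure there is a Borel family of one-dimensional subspaces $e_{ss}(\ii)$ such that $A_{i_0}e_{ss}(\ii)=e_{ss}(\sigma\ii)$, and $\frac1n\log\|A^{(n)}(\ii)x\|$ tends to $-\css$ for non-zero $x\in e_{ss}(\ii)$ and to $-\cs$ for $x\notin e_{ss}(\ii)$.
\end{theorem}

The limits \eqref{elyap} also hold for the products $A_{i_0}\cdots A_{i_{n-1}}$. Indeed, for these the limits exist and are constant by the theorem applied to the transposed matrices, and the two products have the same distribution. Since $\|A^{(n)}(\ii)|e_{ss}(\ii)\|=\prod_{k<n}\|A_{i_k}|e_{ss}(\sigma^k\ii)\|$, Birkhoff's theorem gives
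\begin{equation}\label{eint}
\int\log\|A_{i_0}|e_{ss}(\ii)\|\,d\nu(\ii)=-\css.
\end{equation}

We call $e_{ss}(\ii)$ the \emph{strong stable direction}. The \emph{transversal measure} $\mu^T_\ii$ is the image of $\mu$ under the orthogonal projection onto $e_{ss}(\ii)^\perp$.

\begin{theorem}\label{tmain}
Suppose that $\Phi$ satisfies the strong separation condition, and that $\mathcal{A}$ satisfies the dominated splitting condition or, more generally, that $\cs<\css$. Then $\mu$ is exact dimensional, and for $\nu$-almost every $\ii\in\Sigma^+$ the measure $\mu^T_\ii$ is exact dimensional and
\begin{equation}\label{eLY}
\dim_H\mu=\frac{h_\nu}{\css}+\left(1-\frac{\cs}{\css}\right)\dim_H\mu^T_\ii.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.7]{B}. Dominated splitting gives $\css-\cs\geq c'>0$ by \eqref{elyap}. Moreover, the strong stable direction of \cite{B} is a line that $A^{(n)}(\ii)$ contracts exponentially faster than some other line, so it equals $e_{ss}(\ii)$ almost everywhere.

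The work is done in Proposition~\ref{pmain}, which estimates the projected measure of certain intervals. The dimension of $\mu^T_\ii$ (Proposition~\ref{ptrans}) and that of $\mu$ (Proposition~\ref{pplane}) are read off from it by choosing two values of a parameter.

\section{Proof of the Ledrappier-Young formula}

Throughout this section $\cs<\css$. Fix $R>0$ with $\Lambda\subseteq B_R(0)$, and let $\tau=\max_i\|A_i\|<1$. We work on $\mathcal{S}^{\mathbb{Z}}$ with the ergodic two-sided Bernoulli measure $\hn$, and write $\E$ for the integral with respect to $\hn$. For $\omega\in\mathcal{S}^{\mathbb{Z}}$ put
\[
\omega^-=(\dots,\omega_{-2},\omega_{-1}),\qquad\omega|_n=(\omega_0,\dots,\omega_{n-1}),\qquad x(\omega)=\pi_+(\omega_0,\omega_1,\dots),
\]
and let $[w]=\{\omega:\omega|_{|w|}=w\}$. The point $x(\omega)$ has law $\mu$. Both this point and the events $[w]$ are independent of the \emph{past} $\omega^-$.

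For a past $a=(\dots,a_{-2},a_{-1})$ let $e(a)=e_{ss}(a_{-1},a_{-2},\dots)$. We consider only pasts for which this is defined. They form a set $\Sigma^-$ of full measure, which is preserved by appending a word, $a\mapsto aw$. Choose a unit vector $u(a)\perp e(a)$ as a Borel function of $a$, and set
\[
\proj_a(x)=\langle u(a),x\rangle,\qquad\mu_a=\mu\circ\proj_a^{-1}.
\]
Thus $\mu_a$ is an isometric copy of $\mu^T_{(a_{-1},a_{-2},\dots)}$.

By Theorem~\ref{tos}, $A_we(aw)=e(a)$. Hence, as in \cite[Section~3]{FK}, there are unique invertible affine maps $\phi_{a,w}$ of $\R$ with
\begin{equation}\label{ephi}
\proj_a\circ f_w=\phi_{a,w}\circ\proj_{aw},\qquad\text{and they satisfy}\qquad\phi_{a,vw}=\phi_{a,v}\circ\phi_{av,w}.
\end{equation}
The contraction ratio of $\phi_{a,w}$ is $\lambda_{a,w}=|\langle u(a),A_wu(aw)\rangle|\leq\tau^{|w|}$. The intervals
\[
I_{a,w}=\phi_{a,w}([-2R,2R])
\]
satisfy $I_{a,vw}=\phi_{a,v}(I_{av,w})$ and
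\begin{equation}\label{eballs}
B_{R\lambda_{a,w}}(\proj_ax)\subseteq I_{a,w}\subseteq B_{3R\lambda_{a,w}}(\proj_ax)\quad\text{for every }x\in f_w(\Lambda).
\end{equation}
In particular, $\mu_a(I_{a,w})\geq p_w>0$. We shall study the random variables
\[
M_n(\omega)=\mu_{\omega^-}\big(I_{\omega^-,\,\omega|_n}\big)\qquad\text{and}\qquad Y(\omega)=\big(\omega^-,\proj_{\omega^-}x(\omega)\big)\in\Sigma^-\times\R.
\]
Given $\omega^-=a$, the second coordinate of $Y$ has law $\mu_a$.

A \emph{kernel} is a Borel map $q=(q_1,\dots,q_N)$ from $\Sigma^-\times\R$ to the set of probability vectors. Fix a kernel $g$ such that $g_j(Y)=\hn([j]\mid Y)$ for each $j\in\mathcal{S}$. The conditional entropy of the symbol $\omega_0$ given $Y$ is
\[
H=-\E\log g_{\omega_0}(Y)=-\E\sum_jg_j(Y)\log g_j(Y)\in[0,\log N].
\]

\begin{prop}\label{pmain}
Fix $\beta\in[0,1)$ and write $n=\lfloor\beta m\rfloor$. Then for $\hn$-a.e.\ $\omega$
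\[
\lim_{m\to\infty}\frac1m\log M_{m-n}(\sigma^n\omega)=-(1-\beta)(h_\nu-H).
\]
\end{prop}

To prepare for the proof, we extend kernels from symbols to words. Define injective maps $G_w(a,t)=(aw,\phi_{a,w}^{-1}(t))$. By \eqref{ephi}, $G_{vw}=G_w\circ G_v$, and $Y\circ\sigma^{|w|}=G_w(Y)$ on $[w]$. For a kernel $q$ and a word $w$ of length $n$ let
\[
q_w=\prod_{k=0}^{n-1}q_{w_k}\circ G_{(w_0,\dots,w_{k-1})},
\]
where the empty word gives the identity map. Then
\begin{equation}\label{ekernel}
\sum_{|w|=n}q_w=1\qquad\text{and}\qquad q_{\omega|_n}(Y(\omega))=\prod_{k=0}^{n-1}q_{\omega_k}(Y(\sigma^k\omega)).
\end{equation}
The first identity follows by summing over $w_{n-1}$, then over $w_{n-2}$, and so on. The next two lemmas compare $p_{\omega|_n}/M_n$ with such products, one from each side.

\begin{lemma}\label{lexact}
For every $n\geq1$,
\[
\E\,\frac{p_{\omega|_n}}{g_{\omega|_n}(Y)\,M_n}\leq1.
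\]
\end{lemma}

\begin{proof}
We first check the usual chain rule $\hn([w]\mid Y)=g_w(Y)$, by induction on $|w|$. Suppose that it holds for $w$. Let $j\in\mathcal{S}$ and let $\psi$ be a bounded Borel function. The variable $Y\circ\sigma$ determines $\omega_0$ and $Y$, so $\psi(Y)\one_{[j]}$ is a function of $Y\circ\sigma$. By the induction hypothesis and the invariance of $\hn$,
\[
\E\big[\psi(Y)\one_{[jw]}\big]=\E\big[\psi(Y)\one_{[j]}\,g_w(Y\circ\sigma)\big]=\E\big[\psi(Y)\one_{[j]}\,g_w(G_jY)\big]=\E\big[\psi(Y)\,g_j(Y)\,g_w(G_jY)\big].
\]
As $g_{jw}=g_j\cdot(g_w\circ G_j)$, this completes the induction.

Write $Y=(a,t)$. Almost everywhere on $[w]$ we have $g_w(Y)>0$ and, by \eqref{eballs}, $t\in I_{a,w}$. Conditioning on $Y$ replaces $\one_{[w]}$ by $g_w(Y)$, so the expectation in the lemma equals
\[
\sum_{|w|=n}\E\left[\one_{[w]}\,\frac{p_w\one_{I_{a,w}}(t)}{g_w(Y)\,\mu_a(I_{a,w})}\right]\leq\sum_{|w|=n}p_w\,\E\,\frac{\one_{I_{a,w}}(t)}{\mu_a(I_{a,w})}=\sum_{|w|=n}p_w=1.\qedhere
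\]
\end{proof}

\begin{lemma}\label{llip}
For every $\varepsilon>0$ there are a kernel $q$ and a constant $C$ such that
\[
\E\log q_{\omega_0}(Y)\geq-H-\varepsilon\qquad\text{and}\qquad\E\,\frac{q_{\omega|_n}(Y)\,M_n}{p_{\omega|_n}}\leq C\quad\text{for every }n\geq1.
\]
\end{lemma}

\begin{proof}
Give $\Sigma^-\times\R$ the sum of the usual metrics. Bounded Lipschitz functions are dense in $L^1$ of the law of $Y$, so there are Lipschitz functions $\psi_{j,k}$ with values in $[0,1]$ such that $\psi_{j,k}(Y)\to g_j(Y)$ a.e.\ as $k\to\infty$. Let $\eta=\varepsilon/(2N)$ and
\[
q_j=\frac{\psi_{j,k}+\eta}{\sum_{l=1}^N(\psi_{l,k}+\eta)}.
\]
By bounded convergence, as $k\to\infty$,
\[
\E\log q_{\omega_0}(Y)\to\E\log\frac{g_{\omega_0}(Y)+\eta}{1+N\eta}\geq-H-\frac\varepsilon2.
\]
Fix $k$ so large that the first assertion holds. The functions $\log q_j$ are Lipschitz, say with constant $L$.

Let $|w|=n$ and $s,t\in I_{a,w}$. If $w=vv'$, then $G_v(a,s)$ and $G_v(a,t)$ both lie in $\{av\}\times I_{av,v'}$, which has diameter at most $4R\tau^{|v'|}$. Comparing the products factor by factor, we get
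\[
q_w(a,s)\leq C\,q_w(a,t),\qquad\text{where }C=e^{4RL/(1-\tau)}.
\]
For $\omega\in[w]$ take $(a,s)=Y(\omega)$ and integrate over $t\in I_{a,w}$ with respect to $\mu_a$. This gives
\[
q_w(Y)\,M_n\leq C\int_\R q_w(a,t)\,d\mu_a(t)\quad\text{on }[w].
\]
The right-hand side depends only on $a=\omega^-$, while $[w]$ is independent of $a$ and has probability $p_w$. Hence, by \eqref{ekernel},
\[
\sum_{|w|=n}\E\left[\one_{[w]}\,\frac{q_w(Y)\,M_n}{p_w}\right]\leq C\,\E\int_\R\sum_{|w|=n}q_w(a,t)\,d\mu_a(t)=C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmain}]
If non-negative random variables $X_m$ have bounded expectations, then $\sum_mX_m/m^2$ is integrable, so a.e.\ $X_m\leq m^2$ for all large $m$; compare \cite[Lemma~1]{AC}. We apply this to the variables of Lemmas~\ref{lexact} and~\ref{llip}, taken for words of length $m-n$ and composed with the measure preserving map $\sigma^n$. In view of \eqref{ekernel}, for a.e.\ $\omega$ and all large $m$,
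\[
\sum_{k=n}^{m-1}\log\frac{p_{\omega_k}}{g_{\omega_k}(Y(\sigma^k\omega))}-2\log m\leq\log M_{m-n}(\sigma^n\omega)\leq\sum_{k=n}^{m-1}\log\frac{p_{\omega_k}}{q_{\omega_k}(Y(\sigma^k\omega))}+2\log m.
\]
Each sum is the difference of the $m$th and the $n$th Birkhoff sum of an integrable function. After division by $m$, the left-hand side therefore tends to $(1-\beta)(-h_\nu+H)$, and the right-hand side tends to a limit not exceeding $(1-\beta)(-h_\nu+H+\varepsilon)$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

It remains to pass from the intervals $I_{a,w}$ to balls. Write
\[
\lambda_n=\lambda_{\omega^-,\,\omega|_n}\qquad\text{and}\qquad\kappa_n=\big\|A_{\omega|_n}\,\big|\,e((\sigma^n\omega)^-)\big\|.
\]
We have $\kappa_n=\prod_{k<n}\kappa_1\circ\sigma^k$, and $\E\log\kappa_1=-\css$ by \eqref{eint}, because $(\omega_0,\omega_{-1},\dots)$ has law $\nu$. In orthonormal bases adapted to $e((\sigma^n\omega)^-)$ and $e(\omega^-)$, the matrix $A_{\omega|_n}$ is triangular with diagonal entries $\pm\lambda_n$ and $\pm\kappa_n$. So $\lambda_n\kappa_n=\alpha_1(A_{\omega|_n})\alpha_2(A_{\omega|_n})$. By Birkhoff's theorem and \eqref{elyap}, for a.e.\ $\omega$
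\begin{equation}\label{erates}
\kappa_n,\ \alpha_2(A_{\omega|_n})=e^{-n\css+o(n)}\qquad\text{and}\qquad\lambda_n,\ \alpha_1(A_{\omega|_n})=e^{-n\cs+o(n)}.
\end{equation}

We use the following standard observation twice. If $\rho$ is a probability measure, $z$ is a point, and two sequences of radii $r_m,r_m'$ are both of the form $e^{-m\cs+o(m)}$, then
\begin{equation}\label{escales}
\rho(B_{r_m}(z))\leq e^{-m\gamma+o(m)}\leq\rho(B_{r'_m}(z))\quad\Longrightarrow\quad d_\rho(z)=\gamma/\cs.
\end{equation}
Indeed, given $0<\varepsilon<1$, every small enough $r$ satisfies $r\leq r_m$ for $m=\lfloor(1-\varepsilon)|\log r|/\cs\rfloor$, and $r\geq r'_m$ for $m=\lceil(1+\varepsilon)|\log r|/\cs\rceil$.

\begin{prop}\label{ptrans}
For $\nu$-a.e.\ $\ii$ the measure $\mu^T_\ii$ is exact dimensional, with dimension $(h_\nu-H)/\cs$.
\end{prop}

\begin{proof}
Proposition~\ref{pmain} with $\beta=0$ gives $M_m=e^{-m(h_\nu-H)+o(m)}$ a.e. By \eqref{eballs} and \eqref{erates} we can apply \eqref{escales} with $r_m=R\lambda_m$ and $r'_m=3R\lambda_m$. Thus $d_{\mu_a}(t)=(h_\nu-H)/\cs$ for a.e.\ value $(a,t)$ of $Y$. By Fubini's theorem this holds for a.e.\ $a$ and $\mu_a$-a.e.\ $t$.
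\end{proof}

\begin{prop}\label{pplane}
If $\Phi$ satisfies the strong separation condition, then for $\mu$-a.e.\ $x$
\[
d_\mu(x)=\frac{h_\nu}{\css}+\left(1-\frac{\cs}{\css}\right)\frac{h_\nu-H}{\cs}.
\]
\end{prop}

\begin{proof}
Let $\beta=\cs/\css$ and $n=\lfloor\beta m\rfloor$. Fix a typical $\omega$, and write $a=\omega^-$, $x=x(\omega)$, $v=\omega|_n$ and $vv'=\omega|_m$. Consider the approximate square
\[
Q_m=f_v(\Lambda)\cap\proj_a^{-1}(I_{a,vv'}).
\]
By \eqref{ephi}, $f_v^{-1}(Q_m)=\Lambda\cap\proj_{av}^{-1}(I_{av,v'})$. The sets $f_w(\Lambda)$ with $|w|=n$ are disjoint, so
\[
\mu(Q_m)=p_v\,\mu(f_v^{-1}(Q_m))=p_v\,M_{m-n}(\sigma^n\omega).
\]
By Birkhoff's theorem $p_v=e^{-nh_\nu+o(n)}$, so Proposition~\ref{pmain} gives
\[
\mu(Q_m)=e^{-m\gamma+o(m)},\qquad\text{where }\gamma=\beta h_\nu+(1-\beta)(h_\nu-H).
\]

Choose $\delta>0$ smaller than the distance between any two of the sets $f_i(\Lambda)$. If $y\in\Lambda\setminus f_v(\Lambda)$, then the codes of $x$ and $y$ first differ at some place $k<n$, and so $\|y-x\|>\delta\alpha_2(A_{\omega|_k})\geq\delta\alpha_2(A_v)$. Together with \eqref{eballs}, this shows that
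\[
\Lambda\cap B_{r_m}(x)\subseteq Q_m,\qquad\text{where }r_m=\min\{\delta\alpha_2(A_v),\,R\lambda_m\}.
\]

Conversely, let $y\in Q_m$. The vector $A_v^{-1}(y-x)$ is a difference of two points of $\Lambda$, so it equals $\xi u(av)+z$ with $\xi\in\R$, $z\in e(av)$ and $\|z\|\leq2R$. By \eqref{eballs}, $\lambda_n|\xi|=|\proj_a(y-x)|\leq3R\lambda_m$. Since $\|y-x\|\leq\alpha_1(A_v)|\xi|+\kappa_n\|z\|$, we get
\[
Q_m\subseteq B_{r'_m}(x),\qquad\text{where }r'_m=3R\lambda_m\frac{\alpha_1(A_v)}{\lambda_n}+2R\kappa_n.
\]

As $n\css=m\cs+O(1)$, it follows from \eqref{erates} that both $r_m$ and $r'_m$ are of the form $e^{-m\cs+o(m)}$. By \eqref{escales}, $d_\mu(x)=\gamma/\cs$, which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Proposition~\ref{pplane}, $\mu$ is exact dimensional. By Proposition~\ref{ptrans}, so is $\mu^T_\ii$ for $\nu$-a.e.\ $\ii$, and the factor $(h_\nu-H)/\cs$ in Proposition~\ref{pplane} equals $\dim_H\mu^T_\ii$. This gives \eqref{eLY}.
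\end{proof}

\section{An application}

Separation was used only in Proposition~\ref{pplane}. We therefore also obtain a short proof of the following case of \cite[Theorem~2.8]{FH}, in which arbitrary overlaps are allowed.

\begin{cor}[Feng and Hu]
Every self-similar measure on the real line is exact dimensional.
\end{cor}

\begin{proof}
Let the measure be generated by the maps $t\mapsto b_it+d_i$, where $0<|b_i|<1$. Take $0<c<\min_i|b_i|$, and consider the planar IFS $(t,s)\mapsto(b_it+d_i,cs)$ with the same weights. Its linear parts satisfy the dominated splitting condition, and its strong stable direction is the vertical axis. Thus its transversal measures are copies of the given measure, and Proposition~\ref{ptrans} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~H. Algoet and T.~M. Cover, A sandwich proof of the Shannon-McMillan-Breiman theorem, \emph{Ann. Probab.} \textbf{16} (1988), 899--909.

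\bibitem{A} L.~Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{B} B.~B\'ar\'any, On the Ledrappier-Young formula for self-affine measures, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{159} (2015), 405--432; arXiv:1503.00892.

\bibitem{BK} B.~B\'ar\'any and A.~K\"aenm\"aki, Ledrappier-Young formula and exact dimensionality of self-affine measures, \emph{Adv. Math.} \textbf{318} (2017), 88--129.

\bibitem{Be} T.~Bedford, \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}, PhD thesis, University of Warwick, 1984.

\bibitem{BRH} A.~Brown and F.~Rodriguez Hertz, Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures, preprint, 2026, arXiv:2611.41798.

\bibitem{Fal} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{FK} K.~Falconer and T.~Kempton, Planar self-affine sets with equal Hausdorff, box and affinity dimensions, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 1369--1388; arXiv:1503.01270.

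\bibitem{Fe} D.-J. Feng, Dimension of invariant measures for affine iterated function systems, \emph{Duke Math. J.} \textbf{172} (2023), 701--774.

\bibitem{FH} D.-J. Feng and H.~Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 1435--1500.

\bibitem{L} F.~Ledrappier, On the dimension of some graphs, \emph{Contemp. Math.} \textbf{135} (1992), 285--293.

\bibitem{LY} F.~Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Parts I and II, \emph{Ann. of Math.} \textbf{122} (1985), 509--539 and 540--574.

\bibitem{M} P.~T. Maker, The ergodic theorem for a sequence of functions, \emph{Duke Math. J.} \textbf{6} (1940), 27--30.

\bibitem{Mc} C.~McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} \textbf{96} (1984), 1--9.

\bibitem{Mu} S.~Mukherjee, Exact dimensionality of stationary measures for random diffeomorphisms with all Lyapunov exponents equal and negative, preprint, 2026, arXiv:2609.10538.

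\bibitem{O} V.~I. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} \textbf{19} (1968), 197--231.

\end{thebibliography}

\end{document}
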